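\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\bP{\mathbb P}\def\bE{\mathbb E}
\def\cL{\mathcal L}\def\cR{\mathcal R}\def\cT{\mathcal T}\def\cE{\mathcal E}
\def\cV{\mathcal V}\def\cZ{\mathcal Z}\def\sG{\mathscr G}\def\sr{\mathsf r}
\def\Osc{\operatorname{Osc}}\def\dist{\operatorname{dist}}\def\eps{\varepsilon}

\begin{document}
\title{Integer-valued height functions on nested fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study integer-valued height functions with an even convex potential on the graphs approximating a nested fractal. Examples are uniform Lipschitz functions, and the discrete Gaussian and solid-on-solid models at any temperature. By letting the renormalization map act on a class of discretely log-concave weights, and showing that all limit points of the orbit are Gaussian, we prove that the height function always converges to a multiple of the Gaussian free field of the fractal. In particular, there is no roughening transition, and the roughness exponent is $(d_w-d_f)/2$, as predicted by Lee and Kim.
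\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper is about the scaling limit of a random integer-valued surface over a nested fractal. The simplest case is the unit interval. Give a function $\varphi:2^{-n}\Z\cap[0,1]\to\Z$ with $\varphi(0)=0$ the weight
\[\exp\Big(-\sum_{l=1}^{2^n}\Phi\Big(\varphi\big(\tfrac l{2^n}\big)-\varphi\big(\tfrac{l-1}{2^n}\big)\Big)\Big),\]
where $\Phi$ is even and convex. By Donsker's theorem, $2^{-n/2}\varphi$ converges to a multiple of Brownian motion, and $\Phi$ affects only the multiple. We will prove the same statement on every nested fractal. The factor $2$ is replaced by the resistance scaling factor $\rho$, and Brownian motion by the Gaussian free field (GFF) of the fractal.

The GFF is expected to describe every such surface that is rough. On planar lattices, the discrete Gaussian and solid-on-solid models are flat at low temperature, and Fr\"ohlich and Spencer \cite{FS} proved that they are rough at high temperature. Convergence to the GFF has been obtained for particular models, including the discrete Gaussian model at high temperature \cite{BPR}, the six-vertex model in a range of parameters \cite{DKLM}, and Lipschitz functions on the triangular lattice \cite{O}. For real heights and uniformly convex potentials it goes back to Naddaf and Spencer \cite{NS}. See \cite{Sh} for the general theory.

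On fractals, Lee and Kim \cite{LK} considered the equilibrium restricted solid-on-solid model, whose stationary law is the uniform measure on integer-valued Lipschitz functions. They proposed that it is described by a linear Langevin equation, so that its roughness exponent $\alpha$ satisfies
\begin{equation}\label{e:LK}
2\alpha+d_f=d_w,
\end{equation}
where $d_f$ and $d_w$ are the Hausdorff and walk dimensions. They supported this by simulations, on the Sierpinski gasket among other substrates. The rigorous work that we know of concerns fields that are exactly Gaussian \cite{KZ,BLa,BC}, or the homogenization of energies without thermal fluctuations \cite{KK,CJQ}. To our knowledge, neither \eqref{e:LK} nor a scaling limit has been proved for an integer-valued model on the gasket. Theorem \ref{t:main} gives both, for all nested fractals and all convex potentials. We impose no condition on the temperature, and we allow hard constraints, flat pieces and linear growth.

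The difficulty is that summing out the interior of a cell does not preserve the form of the model. The result is a function of all the boundary heights, and it is not a product of edge weights. A similar difficulty for $p$-energies was overcome in \cite{HPS,CGQ} by enlarging the class on which the renormalization map acts. Here the suitable class consists of the weights whose negative logarithm is $L$-convex in the sense of Murota \cite{Mu}. It is stable by the discrete Pr\'ekopa--Leindler inequality of Klartag and Lehec \cite{KL}. To prevent the orbit from degenerating, we adapt two arguments of Cao, Gu and Qiu \cite{CGQ}: the comparison of an energy with its two-point resistances, and a reflection argument.

The main step is to identify the limit points of the orbit. No lower bound on the convexity is available at the start. We show that limit points are nevertheless smooth and quantitatively strictly convex. Averages of the Hessian and of its inverse are then monotone under renormalization, by forms of the Stam and Brascamp--Lieb inequalities \cite{St,BL}, and the case of equality forces the limit points to be quadratic.

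The paper is arranged as follows. Section \ref{s2} introduces the model and states the results. Sections \ref{s3} and \ref{s4} develop the class of weights and prove compactness of the rescaled orbit. In Section \ref{s5}, with the help of Appendix \ref{sA}, we prove that every limit point is Gaussian. Section \ref{s6} studies the orbit near a Gaussian and gives the exact normalization. The proof is completed in Section \ref{s7}.

For a function $a$ on a set, we write $\Osc(a)=\sup a-\inf a$. The operations $\wedge,\vee,\lfloor\cdot\rfloor,\lceil\cdot\rceil$ act pointwise. Positive constants $c,C$ may change from line to line, and depend only on the fractal and the potential unless stated otherwise. We write $A\asymp B$ if $cB\le A\le CB$.

\section{Nested fractals and height functions}\label{s2}
Let $F_1,\dots,F_N$ be similitudes of a Euclidean space with common ratio $L^{-1}<1$, satisfying the open set condition. Assume that the attractor $K$ is connected. Let $V_0$ be the set of essential fixed points, and assume $q=\#V_0\ge2$. Put $W_n=\{1,\dots,N\}^n$, $F_w=F_{w_1}\circ\cdots\circ F_{w_n}$ and $V_n=\bigcup_{w\in W_n}F_wV_0$. The sets $F_wV_0$, $w\in W_n$, are the \emph{$n$-cells}. We assume that $K$ is a \emph{nested fractal} \cite{Li}, that is, the following two conditions hold.

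\smallskip\noindent\textbf{(Nesting).} Distinct $w,w'\in W_n$ give distinct cells, and $F_wK\cap F_{w'}K=F_wV_0\cap F_{w'}V_0$.

\noindent\textbf{(Symmetry).} For $x\ne y\in V_0$, the reflection $\sr_{xy}$ exchanging $x$ and $y$ maps $n$-cells to $n$-cells. It maps an $n$-cell to itself if the cell has points on both sides of the mirror.\smallskip

Let $\sG$ be the group generated by these reflections. Any pair of points of $V_0$ can be moved to any other pair at the same distance by at most two of them. Two points of $V_0$ at the minimal distance are called \emph{neighbours}.

Let $X=\R^{V_0}/\text{constants}$. We fix $o\in V_0$ and represent elements of $X$ by functions vanishing at $o$. For a function $b$ on $V_m$ and $w\in W_m$, write $b_w=b\circ F_w|_{V_0}$. For a positive definite quadratic form $D$ on $X$, set
\[\cT D(a)=\min\Big\{\sum_{i=1}^ND(b_i):b\in\R^{V_1},\ b|_{V_0}=a\Big\}.\]
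We use three facts from \cite[Chapters IV and V]{Li}; see also \cite[Section 3.8]{Ki}.

\smallskip\noindent\textbf{(F1).} Each point of $V_0$ lies in exactly one $1$-cell, and each $1$-cell contains at most one point of $V_0$.

\noindent\textbf{(F2).} The neighbour relation makes $V_0$ a connected graph.

\noindent\textbf{(F3).} There are $\rho>1$ and $E(a)=\sum_{\{x,y\}}c_{xy}(a(x)-a(y))^2$, with $c_{xy}>0$ depending only on $|x-y|$, such that $\cT E=\rho^{-1}E$.\smallskip

By (F1) and nesting, a point of $V_0$ lies in exactly one $n$-cell, and any point lies in at most $N$ of them. For $x\in V_0$, we also use $x$ as the index of the map fixing $x$. We give $X$ the inner product $\langle\cdot,\cdot\rangle$ with $|a|^2=E(a)$.

Put $\cE_m(b)=\rho^m\sum_{w\in W_m}E(b_w)$. The \emph{Gaussian free field} $\Gamma$ is the continuous Gaussian process on $K$ whose restriction to each $V_m$ has density proportional to $e^{-\cE_m/2}$ on $\{b(o)=0\}$. We define $\Gamma^0$ in the same way on $\{b|_{V_0}=0\}$.

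\begin{definition}
A potential is an even convex function $\Phi:\Z\to[0,\infty]$ with $\Phi(0)=0$, $\Phi(1)<\infty$ and $\Phi\not\equiv0$. Let $G_n$ be the graph on $V_n$ with one edge $\{F_wx,F_wy\}$ for each $w\in W_n$ and each pair of neighbours $x,y$. For $\varphi\in\Z^{V_n}$ and $a\in\Z^{V_0}$, put
\[\omega_n(\varphi)=\exp\Big(-\sum_{\{z,z'\}\in G_n}\Phi\big(\varphi(z)-\varphi(z')\big)\Big),\qquad Z_n(a)=\sum_{\varphi|_{V_0}=a}\omega_n(\varphi).\]
Let $\bP_n$ and $\bP_n^0$ be the probability measures proportional to $\omega_n$ on $\{\varphi(o)=0\}$ and on $\{\varphi|_{V_0}=0\}$ respectively.
\end{definition}

The discrete Gaussian model is $\Phi(k)=\beta k^2$, and the solid-on-solid model is $\Phi(k)=\beta|k|$. Uniform $M$-Lipschitz functions correspond to $\Phi=0$ on $[-M,M]$ and $\Phi=\infty$ elsewhere. We extend $\varphi$ to $K$ harmonically in each $F_wK$, $w\in W_n$.

\begin{theorem}\label{t:main}
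For every nested fractal and every potential, there is $\sigma\in(0,\infty)$ such that the following hold.

(a). Under $\bP_n$, $\rho^{-n/2}\varphi$ converges to $\sigma\Gamma$ in law in $C(K)$. Under $\bP_n^0$, it converges to $\sigma\Gamma^0$. In both cases all moments of $\rho^{-n/2}\|\varphi\|_\infty$ are bounded in $n$.

(b). For each $m$, with $d=\#V_m-1$, the function
\[b\mapsto\rho^{nd/2}\,\bP_n\big(\varphi|_{V_m}=\lfloor\rho^{n/2}b\rfloor\big)\]
converges locally uniformly to the density of $\sigma\Gamma|_{V_m}$. The same holds for $\bP^0_n$ and $\Gamma^0$, with $d=\#V_m-q$.

(c). There are $A>0$ and $f\in\R$ such that
\[Z_n(0)=(A+o(1))\,\rho^{-\gamma n}e^{fN^n},\qquad\gamma=\frac{\#V_1-q}{2(N-1)}.\]
\end{theorem}

Recall that $d_f=\log N/\log L$ and $d_w=\log(N\rho)/\log L$. In lattice units, $G_n$ has linear size of order $L^n$.

\begin{corollary}\label{c:width}
Let $\bar\varphi$ be the average of $\varphi$ over $V_n$. There is $A'>0$ such that
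\[\Big(\bE_n\frac1{\#V_n}\sum_{z\in V_n}(\varphi(z)-\bar\varphi)^2\Big)^{1/2}=(A'+o(1))\,(L^n)^{(d_w-d_f)/2}.\]
In particular, \eqref{e:LK} holds.
\end{corollary}

\section{Discrete log-concave weights}\label{s3}
In this section, $A$ is a finite set and constants depend only on $\#A$.

\begin{definition}
Let $\cL(A)$ be the set of functions $Z:\Z^A\to[0,\infty)$ with $Z(0)>0$ such that, for all $a,b\in\Z^A$,

\noindent(i). $Z(a+1)=Z(-a)=Z(a)$;

\noindent(ii). $Z(a)Z(b)\le Z(a\wedge b)Z(a\vee b)$;

\noindent(iii). $Z(a)Z(b)\le Z(\lfloor\frac{a+b}2\rfloor)Z(\lceil\frac{a+b}2\rceil)$.
\end{definition}

Taking $b=-a$ in (iii) gives $Z\le Z(0)$. We regard $Z$ as a function on $\Z^A/\Z$. We will use the following two inequalities.

\begin{theorem}[\cite{AD}; \cite{KL}, see also \cite{HKS}]\label{t:four}
Let $B$ be finite and $f_1,f_2,f_3,f_4:\Z^B\to[0,\infty)$. Suppose that either $f_1(a)f_2(b)\le f_3(a\wedge b)f_4(a\vee b)$ for all $a,b$, or $f_1(a)f_2(b)\le f_3(\lfloor\frac{a+b}2\rfloor)f_4(\lceil\frac{a+b}2\rceil)$ for all $a,b$. Then $\sum f_1\sum f_2\le\sum f_3\sum f_4$.
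\end{theorem}

The first case contains the FKG inequality: increasing functions are nonnegatively correlated under a probability satisfying (ii).

The weight $e^{-\Phi(a(x)-a(y))}$ belongs to $\cL(A)$. Indeed, the operations in (ii) and (iii) replace the two increments by two integers with the same sum that are no farther apart. The class is closed under products and under identification of vertices. By Theorem \ref{t:four}, it is also closed under summing out some of the coordinates, when the sums are finite. In particular, $Z_n\in\cL(V_0)$.

\begin{lemma}\label{l:moment}
Let $Z,Z'\in\cL(A)$ and $U=\log(Z(0)/Z)$. Suppose that $Y\in\Z^A/\Z$ has law proportional to $ZZ'$.

(a). $\bE e^{U(Y)/2}\le2^{\#A}$.

(b). $\bP(\Osc(Y)\le k)\le2^{\#A}\,\bP(\Osc(Y)\le\lfloor k/2\rfloor)$ for all $k\in\mathbb N$.

(c). The function $v(x,y)=\bE(Y(x)-Y(y))^2$ satisfies the triangle inequality.
\end{lemma}
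\begin{proof}
Put $\bar Z=ZZ'$ and use representatives with $\min a=0$. By (iii),
\[\bar Z(a)e^{U(a)/2}\le\big(\bar Z(a)\bar Z(0)\big)^{1/2}\le\tfrac12\big(\bar Z(\lfloor a/2\rfloor)+\bar Z(\lceil a/2\rceil)\big).\]
Also $\bar Z(a)\le\bar Z(\lfloor a/2\rfloor)$, by (iii) and $\bar Z\le\bar Z(0)$. Both rounding maps are at most $2^{\#A}$-to-one, which gives (a) and (b). For (c), normalize by $Y(z)=0$. Then $\bE[Y(x)Y(y)]\ge0$ by FKG, so $v(x,y)\le v(x,z)+v(z,y)$.
\end{proof}

The next proposition controls a weight by two-point quantities. The max--min argument in (b) is that of \cite[Lemma 2.5]{CGQ}.

\begin{proposition}\label{p:two}
Let $Z\in\cL(A)$ be summable, and define $U,Y,v$ as above with $Z'=1$. For $x\ne y$, let $r(x,y)=\max\{a(x)-a(y):U(a)\le1\}$.

(a). $|a(x)-a(y)|\le2(r(x,y)+2)(1\vee U(a))$ for all $a$.

(b). $U(a)\le(\#A)^2$ whenever $\Osc(a)\le\min_{x\ne y}r(x,y)$.

(c). $r(x,y)+1\asymp v(x,y)^{1/2}+1$.
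\end{proposition}
\begin{proof}
(a). We may assume $U(a)<\infty$. Let $m\ge0$ be minimal with $2^m\ge U(a)$. By (iii), one of $\lfloor a/2\rfloor$ and $\lceil a/2\rceil$ has at most half the $U$-value of $a$. Repeating this $m$ times gives $a'$ with $U(a')\le1$ and $\|a'-2^{-m}a\|_\infty<1$. Hence $2^{-m}|a(x)-a(y)|\le r(x,y)+2$.

(b). Let $a^{xy}$ attain $r(x,y)$, translated so that $a^{xy}(x)=a(x)$. Then $a^{xy}(y)\le a(y)$, so $a=\max_x\min_{y\ne x}a^{xy}$. By (ii) and $U\ge0$, the function $U$ is subadditive under both $\wedge$ and $\vee$.

(c). Part (a) and Lemma \ref{l:moment} (a) give $v^{1/2}\le C(r+1)$. Conversely, normalize all functions to vanish at $y$, and let $a$ attain $r(x,y)$. By (iii), $Z(b)\le eZ(\lfloor\frac{a+b}2\rfloor)$ for every $b$. Summing over $b$ with $b(x)\ge0$ gives $\bP(Y(x)\ge\lfloor r(x,y)/2\rfloor)\ge c$.
\end{proof}

\section{The renormalization map}\label{s4}
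Put $U_n=\log(Z_n(0)/Z_n)$. Under $\bP_n$ or $\bP_n^0$, the law of $\varphi|_{V_m}$ is proportional to $\exp(-\sum_{w\in W_m}U_{n-m}(b_w))$. Therefore
\begin{equation}\label{e:rec}
e^{-U_{n+j}(a)}=\frac{\cZ(a)}{\cZ(0)},\qquad\cZ(a)=\cZ_{n,j}(a)=\sum_{b\in\Z^{V_j},\,b|_{V_0}=a}e^{-\sum_{w\in W_j}U_n(b_w)}.
\end{equation}
For $w\in W_m$, the law of $\varphi_w$ modulo constants is proportional to $Z_{n-m}Z'$, where $Z'\in\cL(V_0)$ comes from the other cells. For $\bP_n^0$ and $m\ge1$, this is seen by collapsing $V_0$ to one vertex and using (F1). So, under both measures,
\begin{equation}\label{e:exp}
\bE\exp\big(\tfrac12U_{n-m}(\varphi_w)\big)\le2^q,\qquad w\in W_m,\ 0\le m\le n.
\end{equation}

\subsection{The scale of $Z_n$}
Let $v_n(x,y)=\bE_n(\varphi(x)-\varphi(y))^2$. Let $s_n^2$ be the common value of $v_n$ on pairs of neighbours in $V_0$. The reflection step below is a probabilistic form of the proof of \cite[Theorem 6.3]{CGQ}.

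\begin{lemma}\label{l:scale}
We have $s_n\ge c$, and $s_n^2\le v_n(x,y)\le qs_n^2$ for $x\ne y\in V_0$. Moreover,
\begin{equation}\label{e:scale}
U_n(a)\ge c\,\frac{\Osc(a)}{s_n}-1\ \text{ for all }a,\qquad U_n(a)\le C\ \text{ if }\Osc(a)\le1\vee cs_n.
\end{equation}
\end{lemma}
\begin{proof}
The upper bound on $v_n$ follows from (F2) and Lemma \ref{l:moment} (c). For the lower bound, suppose that $x,y$ are not neighbours, and let $z$ be a neighbour of $x$. Put $\sr=\sr_{yz}$, which is an automorphism of $G_n$. Let $\Pi$ be the open half-space bounded by its mirror that contains $x$ and $z$.

An edge $\{p,p'\}$ with endpoints strictly on opposite sides has $p=\sr p'$. Indeed, its cell is preserved by $\sr$, and $|p-\sr p'|<|p-p'|$.

Put $\xi=\varphi+\varphi\circ\sr$ and $\psi=\varphi-\varphi\circ\sr$, and change the additive constant in $\varphi$ so that $\xi(x)\in\{0,1\}$. Given $\xi$, the weight of $\varphi|_\Pi$ is a product of one-site factors and log-concave functions of increments. So it satisfies (ii). The conditional law is also invariant under $\psi\mapsto-\psi$. Hence $\bE_n[\psi|\xi]=0$, and by FKG,
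\[v_n(x,y)-v_n(x,z)=\bE_n\big[\psi(z)\big(\psi(x)+\xi(x)-\xi(z)\big)\big]=\bE_n[\psi(z)\psi(x)]\ge0.\]

Next, a point $x\in V_0$ has degree less than $q$ in $G_n$. By FKG and symmetry, $\varphi\ge0$ at all vertices adjacent to $x$ with $\bP_n^0$-probability at least $2^{-q}$. On this event, $\omega_n(\varphi+1_x)\ge e^{-q\Phi(1)}\omega_n(\varphi)$. Thus $U_n(1_x)\le C$, and (ii) gives $U_n(a)\le C$ whenever $\Osc(a)\le1$. In particular, $\varphi|_{V_0}$ is non-constant with $\bP_n$-probability at least $c$, so $s_n\ge c$. Now \eqref{e:scale} follows from Proposition \ref{p:two}.
\end{proof}

Combining \eqref{e:exp} and \eqref{e:scale}, we have under both measures
\begin{equation}\label{e:tail}
\bP\big(\Osc(\varphi_w)>ts_{n-m}\big)\le Ce^{-ct},\qquad w\in W_m,\ t>0.
\end{equation}
Let $\ell_j$ be the least length of a chain of $j$-cells joining two distinct points of $V_0$. Clearly $cL^j\le\ell_j\le N^j$.

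\begin{lemma}\label{l:growth}
There is $\lambda\in(1,N)$ such that $c\lambda^js_n\le s_{n+j}\le C\ell_j^{1/2}s_n$ for all $n,j\ge0$.
\end{lemma}
\begin{proof}
For the upper bound, apply Lemma \ref{l:moment} (c) and \eqref{e:tail} along a shortest chain.

For the lower bound, we show that
\begin{equation}\label{e:sum}
s_n^2\ge c\sum_{k<n}s_k^2.
\end{equation}
The partial sums then grow at least geometrically, and the lower bound follows.

Fix $x\in V_0$ and restrict $\varphi$ to $\bigcup_{i=1}^nF_x^{i-1}V_1$. The weight of the restriction is the product of $Z_{n-|w|}(\varphi_w)$ over $w=x^n$ and $w=x^{i-1}l$, where $1\le i\le n$ and $l\ne x$. By (F1) and nesting, adding $t_i$ to $\varphi$ on $F_x^iK$ changes only the factors with $w=x^{i-1}l$. Condition on the orbit of $\varphi$ under these $n$ shifts. The shifts $t_i$ are then independent, and for $y\in V_0\setminus\{x\}$, the difference $\varphi(x)-\varphi(y)$ equals $\sum t_i$ plus a constant. So it suffices to show that the conditional variance of $t_i$ is at least $cs^2$ with probability at least $c$, where $s=s_{n-i}$.

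Let $k=\lfloor c_1s\rfloor$, with $c_1$ small. By \eqref{e:tail} and a bounded number of applications of Lemma \ref{l:moment} (b), the oscillation of $\varphi$ on $F_x^{i-1}V_1$ is at most $k$ with probability at least $c$. On this event, take $\varphi$ as the origin of its orbit. By \eqref{e:scale}, the weight $\prod_{l\ne x}e^{-U_{n-i}(\cdot)}$ of the shift $t_i=t$ is at least $c$ for $|t|\le1\vee k$. It is at most $Ce^{-c|t|/s}$ for all $t$, because the shift splits at least one cell. Since $1\vee k\asymp s$, the conditional variance is at least $cs^2$.
\end{proof}

\subsection{Limit points}
Let $\Omega$ be the set of locally uniform limits on $X$ of the functions $y\mapsto U_n(\lfloor s_ny\rfloor)$, along subsequences $n\to\infty$. The continuous version of \eqref{e:rec} is the map $\cR$ whose iterates are given by
\[e^{-\cR^ju(a)}=\frac{\int_{b|_{V_0}=a}e^{-H(b)}\,db}{\int_{b|_{V_0}=0}e^{-H(b)}\,db},\qquad H(b)=\sum_{w\in W_j}u(b_w),\quad b\in\R^{V_j}.\]
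It commutes with dilations of $X$. We write $\nu_a$ for the probability measure proportional to $e^{-H}db$ on $\{b|_{V_0}=a\}$, and put $d_j=\#V_j-q$.

\begin{proposition}\label{p:compact}
(a). Every subsequence of $U_n(\lfloor s_n\cdot\rfloor)$ has a locally uniformly convergent subsequence, and $\Omega$ is compact. There are $\alpha_0,\beta_0>0$ such that each $u\in\Omega$ is even, convex and $\sG$-invariant, with $u\ge u(0)=0$ and
\begin{equation}\label{e:poly}
c|y|^{1+\alpha_0}-C\le u(y)\le C(1+|y|)^{\beta_0}.
\end{equation}

(b). For each $u\in\Omega$ there are functions $u_k$ and numbers $t_k>0$, $k\le0$, such that $u_0=u$, $t_0=1$, $u_{k}=\cR u_{k-1}$, $t_{k}\asymp t_{k-1}$ and $u_k(t_k\,\cdot)\in\Omega$.
\end{proposition}
\begin{proof}
By Lemma \ref{l:growth}, $s_n\to\infty$. Let $n$ be large. In \eqref{e:rec}, we have $\Osc(a)\le\sum_w\Osc(b_w)$. Use half of the lower bound in \eqref{e:scale} for this inequality, and the other half to sum along a spanning forest rooted at $V_0$. This gives
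\[\cZ(a)\le s_n^{d_j}\exp\big(CN^j-c\Osc(a)/s_n\big).\]
On the other hand, $a$ has a real Lipschitz extension $h$ to $V_j$ with $\Osc(h_w)\le\Osc(a)/\ell_j$. If $\Osc(a)\le c\ell_js_n$, summing over those $b$ within $cs_n$ of $h$ gives $\cZ(a)\ge s_n^{d_j}e^{-CN^j}$. By Lemma \ref{l:growth}, for each $j$ and all large $n$ we obtain
\[U_n(a)\ge c\lambda^j\frac{\Osc(a)}{s_n}-CN^j,\qquad U_n(a)\le CN^j\ \text{ if }\Osc(a)\le cL^{j/2}s_n.\]

By (iii), $U_n$ is convex along coordinate lines. So its increments on $\{\Osc(a)\le Rs_n\}$ are at most $C_R/s_n$, and the Arzel\`a--Ascoli theorem applies. Limits are continuous and midpoint convex, hence convex. Optimizing over $j$ gives \eqref{e:poly}.

For (b), pass to a further subsequence along which $U_{n+k}(\lfloor s_n\cdot\rfloor)\to u_k$ and $s_{n+k}/s_n\to t_k$ for every $k\le0$. The sums in \eqref{e:rec} are Riemann sums, and \eqref{e:scale} allows dominated convergence.
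\end{proof}

\section{The limit points are Gaussian}\label{s5}
\begin{theorem}\label{t:rigid}
There is $\kappa>0$ such that $U_n(\lfloor s_ny\rfloor)\to\frac\kappa2|y|^2$ locally uniformly on $X$.
\end{theorem}

We prepare three lemmas. Hessians are regarded as symmetric operators on $X$. The main tool is the following formula, proved in Appendix \ref{sA}. If $u$ is smooth and convex, satisfies \eqref{e:poly}, and has polynomially bounded derivatives, then
\begin{equation}\label{e:var}
\langle\nabla^2(\cR^ju)(a)v,v\rangle=\inf_g\int\Big(\sum_{w\in W_j}\langle\nabla^2u(b_w)\xi_w,\xi_w\rangle+\|\nabla^2g\|_{\rm HS}^2\Big)d\nu_a(b).
\end{equation}
Here $g\in C_c^\infty(\R^{V_j\setminus V_0})$, and $\xi=\xi(b)$ equals $v$ on $V_0$ and $\nabla g(b)$ on $V_j\setminus V_0$.

\subsection{Regularity and strict convexity}
\begin{lemma}\label{l:reg}
Every $u\in\Omega$ is smooth, with
\[|\nabla^mu(y)|\le C_m(1+|y|)^{C_m},\qquad\nabla^2u(y)\ge c\,e^{-u(y)/4}I.\]
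In particular, $\Omega$ is compact in $C^\infty_{\rm loc}(X)$.
\end{lemma}
\begin{proof}
For each $j$, Proposition \ref{p:compact} (b) shows that $u$ is a dilate of $\cR^j\tilde u$ for some $\tilde u\in\Omega$, by a factor bounded above and below in terms of $j$. Define $H$ and $\nu_a$ using $\tilde u$. Let $H_*$ be the minimum of $H$ on $\{b|_{V_0}=a\}$, attained at $b_*$. Since $H(\frac{b+b_*}2)\le\frac12(H(b)+H_*)$,
\begin{equation}\label{e:H}
\int e^{(H-H_*)/2}d\nu_a\le2^{d_j}.
\end{equation}

\smallskip\noindent\emph{Smoothness.} Let $x_1,\dots,x_m\in V_0$, with repetitions allowed. Choose small balls $B_i$ centred at $x_i$ with distinct radii. For $j$ large, each $j$-cell is split by at most one $B_i$. With $f=e^{-\cR^j\tilde u}$,
\[f\Big(a+\sum_i\tau_i1_{x_i}\Big)=\text{const}\cdot\int_{b|_{V_0}=a}e^{-H(b+\sum_i\tau_i1_{B_i})}\,db.\]
The integrand is a product of factors, each depending on at most one $\tau_i$. So the mixed derivative $\partial_{\tau_1}\cdots\partial_{\tau_m}$ differentiates each factor at most once. By convexity and \eqref{e:poly}, $\tilde u$ is locally Lipschitz and $|\nabla\tilde u(y)|\le C(1+|y|)^{\beta_0}$. The corresponding distributional derivative of $f$ is therefore bounded by
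\[C_mf(a)\int(1+H)^{m\beta_0}d\nu_a\le C_mf(a)(1+|a|)^{C_m},\]
where we used \eqref{e:H} and $H_*\le C_m(1+|a|)^{\beta_0}$. As $m$ is arbitrary, $f$ is smooth and the first estimate follows.

\smallskip\noindent\emph{Positivity.} From now on $j=1$. Suppose that \eqref{e:var} vanishes for $\tilde u$ and some $v\ne0$, and take a minimizing sequence of fields $\xi$. Their derivatives tend to $0$ in $L^2_{\rm loc}$. By the Poincar\'e inequality, they differ by $o(1)$ in $L^2_{\rm loc}$ from constant fields with boundary value $v$. Normalize these constant fields and pass to a limit. We get a non-constant $\zeta\in\R^{V_1}$ with $\langle\nabla^2\tilde u(b_i)\zeta_i,\zeta_i\rangle=0$ for all $i$ and all $b$ extending $a$.

By (F1), $b_i$ ranges over all of $X$. So $\tilde u$ is affine in some nonzero direction $\zeta_i$, contradicting \eqref{e:poly}. By compactness,
\[\mu(R):=\inf\{\langle\nabla^2u(y)v,v\rangle:u\in\Omega,\ u(y)\le R,\ |v|=1\}>0\quad\text{for all }R\ge0.\]

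\smallskip\noindent\emph{Decay of $\mu$.} By \eqref{e:H}, there is $C_0$ such that $\mathcal B=\{H\le H_*+C_0\}$ has $\nu_a(\mathcal B)\ge\frac12$. Put $R=\cR\tilde u(a)$.

\smallskip\noindent\emph{Claim. For each $M>0$ there is $R_0$ such that, if $R\ge R_0$, then $\tilde u(b_i)\le R-M$ for all $b\in\mathcal B$ and all $i$.}\smallskip

By \eqref{e:poly}, $\mathcal B$ has volume at most $C(1+H_*)^{d_1}$. Hence $e^{-R}\le Ce^{-H_*}(1+H_*)^{d_1}$, and $H_*\le R+C\log R$. Suppose that $b\in\mathcal B$ and that $y=b_i$ satisfies $\tilde u(y)>R-M$. For large $R$, \eqref{e:poly} gives
\[1\le|y|\le CR^{1/(1+\alpha_0)},\qquad|b_l|\le C(M+\log R)\ \text{ for }l\ne i.\]
By (F1), there is $\eta\in\R^{V_1}$, vanishing on $V_0$ and outside the $i$th cell, with $\eta_i=y/|y|$ in $X$ and $\|\eta\|_\infty\le C$. Convexity gives $\tilde u(y-y/|y|)\le\tilde u(y)-\tilde u(y)/|y|$. Thus
\[H(b-\eta)\le H_*+C_0-cR^{\alpha_0/(1+\alpha_0)}+C(M+\log R)^{\beta_0}.\]
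For large $R$ this is less than $H_*$, which is impossible. The claim is proved.

Now restrict the integral in \eqref{e:var} to $\mathcal B$, and use $\sum_i|\xi_i|^2\ge\rho^{-1}|v|^2$. We obtain $\mu(R)\ge\min\{\mu(R_0),c_0\mu(R-M)\}$ for $R\ge R_0$, where $c_0\in(0,1)$ does not depend on $M$. Choose $M$ with $e^{-M/4}\le c_0$ and iterate. This gives $\mu(R)\ge ce^{-R/4}$.
\end{proof}

\subsection{Two monotonicity inequalities}
For $v\in X$ and $w\in W_m$, let $A_wv=h_w$, where $h$ is the extension of $v$ minimizing $\cE_m$. Then $A_{ww'}=A_{w'}A_w$, and for every $\xi\in\R^{V_m}$,
\begin{equation}\label{e:flow}
\rho^m\sum_{w\in W_m}\langle\xi_w,A_wv\rangle=\langle\xi|_{V_0},v\rangle.
\end{equation}
In particular, $\rho^m\sum_w|A_wv|^2=|v|^2$.

\begin{lemma}\label{l:mono}
Let $u$ be a dilate of an element of $\Omega$, and let $m\ge1$. Put $P=\nabla^2u$ and $P'=\rho^m\nabla^2(\cR^mu)$. For $a,v\in X$ and either choice of sign,
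\begin{equation}\label{e:mono}
\langle P'(a)^{\pm1}v,v\rangle\le\rho^m\sum_{w\in W_m}\int\langle P(b_w)^{\pm1}A_wv,A_wv\rangle\,d\nu_a(b).
\end{equation}
If equality holds for the minus sign, then $P(y)^{-1}A_wv$ is independent of $y\in X$ for every $w\in W_m$.
\end{lemma}
\begin{proof}
The integrals are finite by Lemma \ref{l:reg} and \eqref{e:H}. The operator $P'(a)$ is invertible by \eqref{e:var} and Lemma \ref{l:reg}.

For the plus sign, let $h$ be the harmonic extension of $v$, and differentiate $-\log\int e^{-H(b+th)}db$ twice at $t=0$. The result is $\int\partial_h^2H\,d\nu_a$ minus a variance.

For the minus sign, apply \eqref{e:var} with boundary value $v'=P'(a)^{-1}v$. Write $z_w=P(b_w)^{-1}A_wv$ and complete the square:
\[\langle P(b_w)\xi_w,\xi_w\rangle=2\langle\xi_w,A_wv\rangle-\langle z_w,A_wv\rangle+\langle P(b_w)(\xi_w-z_w),\xi_w-z_w\rangle.\]
By \eqref{e:flow}, the right side of \eqref{e:mono} minus the left side equals
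\[\rho^m\inf_g\int\Big(\sum_w\langle P(b_w)(\xi_w-z_w),\xi_w-z_w\rangle+\|\nabla^2g\|^2_{\rm HS}\Big)d\nu_a\ge0.\]
If this vanishes, then $z_w$ is an $L^2_{\rm loc}$ limit of functions whose derivatives tend to $0$ in $L^2_{\rm loc}$. So $z_w$ is constant in $b$. By (F1), $b_w$ ranges over $X$.
\end{proof}

The vectors $A_wv$ need not span $X$, even after applying $\sG$; this happens on the Vicsek set. The next lemma shows that the missing directions carry no energy in the limit.

\begin{lemma}\label{l:dir}
Let $\cV\subset X$ be a $\sG$-invariant subspace. Suppose that for every $m\ge1$ there is a unit vector $v_m$ with $A_wv_m\in\cV$ for all $w\in W_m$. Then
\[\lim_{m\to\infty}\rho^m\sum_{w\in W_m}\dist(A_wv,\cV)^2=0\quad\text{for every }v\in X.\]
\end{lemma}
\begin{proof}
Fix $x\in V_0$. By (F1) and (F3), $V_1\setminus V_0$ is connected in the network $\cE_1$. So $A_x$, acting on functions vanishing at $x$, is a matrix with positive entries. Taking $\xi=1_x$ in \eqref{e:flow} shows that $v\mapsto-\langle v,1_x\rangle$ is a positive left eigenvector with eigenvalue $\rho^{-1}$. By the Perron--Frobenius theorem, there is $e_x\ne0$ such that
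\begin{equation}\label{e:PF}
\rho^mA_x^m\to\langle\,\cdot\,,1_x\rangle e_x.
\end{equation}
Note also that $\max_x|\langle v,1_x\rangle|\ge c|v|$.

A $\sG$-invariant matrix indexed by $V_0$ has entries depending only on distances. Applying this to the Euclidean projection onto the preimage of $\cV$ in $\R^{V_0}$, we see that $\cV$ is invariant under every isometric permutation of $V_0$. For $\sr\in\sG$ and $w\in W_m$, we have $\sr F_w=F_{w'}\sr'$ on $V_0$ for some $w'\in W_m$ and some such permutation $\sr'$. Hence $A_w(v\circ\sr)=(A_{w'}v)\circ\sr'$, and $v_m\circ\sr$ has the same property as $v_m$.

Given $x$, we may therefore assume $|\langle v_m,1_x\rangle|\ge c$. For a fixed word $w$, let $m\to\infty$ in $\rho^{m-|w|}A_wA_x^{m-|w|}v_m\in\cV$. By \eqref{e:PF}, $A_we_x\in\cV$. Thus $\cV$ contains the span $\cV'$ of all the vectors $A_we_x$, and $\cV'$ is invariant under every $A_i$.

Put $Q_m(v)=\rho^m\sum_{w\in W_m}\dist(A_wv,\cV')^2$. Fix a large $m$. By \eqref{e:PF}, for each $v$ there is $x$ with $|A_x^mv|\ge c\rho^{-m}|v|$ and $\dist(A_x^mv,\cV')\le\frac12|A_x^mv|$. Hence $Q_m(v)\le(1-c')|v|^2$ for some $c'>0$. Since $Q_m(v)$ depends only on $v$ modulo $\cV'$, we get $Q_m\le(1-c')Q_0$. It follows that $Q_{m+k}\le(1-c')Q_k$ for all $k$, so $Q_k\to0$.
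\end{proof}

\subsection{Proof of Theorem \ref{t:rigid}}
Let $u\in\Omega$, and take $u_k,t_k$ from Proposition \ref{p:compact} (b). The probability densities proportional to $\exp(-\sum_{w\in W_m}u_{-m}(b_w))$ on $\R^{V_m}/\text{constants}$ are consistent in $m$. Let $b$ be the resulting random field. By \eqref{e:exp} and Fatou's lemma, $\bE e^{u_{-m}(b_w)/2}\le2^q$ for $w\in W_m$. So, by Lemma \ref{l:reg}, the operators
\[\big(t_{-m}^2\nabla^2u_{-m}(b_w)\big)^{\pm1},\qquad w\in W_m,\]
are bounded in $L^2$, uniformly in $m$ and $w$.

Take expectations in \eqref{e:mono} for $u_0=\cR^mu_{-m}$. The plus sign gives $t_{-m}^2\le C\rho^{-m}$, and the minus sign gives $t_{-m}^2\ge c\rho^{-m}$. We may thus normalize by
\[\hat u_k(y)=u_k(\rho^{k/2}y),\qquad P_k=\nabla^2\hat u_k,\qquad Y_w=\rho^{|w|/2}b_w.\]
The functions $\hat u_k$ are dilates of elements of $\Omega$ by factors bounded above and below. The variables $Y_w$ are tight, and $P_{-|w|}(Y_w)^{\pm1}$ are bounded in $L^2$. For $\tau\in W_{-k-m}$, \eqref{e:mono} becomes
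\begin{equation}\label{e:mono2}
\langle P_{k+m}(Y_\tau)^{\pm1}v,v\rangle\le\rho^m\sum_{w\in W_m}\bE\big[\langle P_k(Y_{\tau w})^{\pm1}A_wv,A_wv\rangle\,\big|\,Y_\tau\big].
\end{equation}
Define
\[\theta_k=\max_{\tau\in W_{-k}}\big\|\bE P_k(Y_\tau)^{-1}\big\|.\]
By \eqref{e:mono2}, $\theta_k$ is nondecreasing as $k\to-\infty$. Let $\theta\in(0,\infty)$ be its limit. Choose $k_i\to-\infty$ with $\hat u_{k_i}\to u^*$ in $C^\infty_{\rm loc}$, and put $P^*=\nabla^2u^*$. The subspace
\[\cV=\{v\in X:P^*(y)v=\theta^{-1}v\text{ for all }y\in X\}\]
is $\sG$-invariant.

\smallskip\noindent\emph{Claim. $\cV$ satisfies the hypothesis of Lemma \ref{l:dir}.}\smallskip

Fix $m\ge1$. Choose $\tau_i$ and unit vectors $v^i$ attaining $\theta_{k_i+m}$. Along a subsequence, $v^i\to v$ and $Y_{\tau_i}$ converges in law to some $Y^*$. Then $(Y_{\tau_iw})_{w\in W_m}$ converges jointly to $(b^*_w)_{w\in W_m}$, where, given $Y^*$, the field $b^*$ has the law $\nu_{a}$ defined by $u^*$, with $a=\rho^{m/2}Y^*$. Put $P'=\rho^m\nabla^2(\cR^mu^*)$. By uniform integrability, $\|\bE P^*(b_w^*)^{-1}\|\le\theta$, and
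\[\theta=\bE\langle P'(a)^{-1}v,v\rangle\le\rho^m\sum_w\bE\langle P^*(b^*_w)^{-1}A_wv,A_wv\rangle\le\theta.\]
Both inequalities are therefore equalities. By the first and Lemma \ref{l:mono}, $P^*(y)^{-1}A_wv$ does not depend on $y$. By the second, $\bE P^*(b_w^*)^{-1}A_wv=\theta A_wv$. Hence $A_wv\in\cV$, and the claim follows.

For $w\in W_{-k_i}$, put $\bar P_w=\bE P_{k_i}(Y_w)$. These operators are uniformly bounded. By tightness and uniform integrability, $\max_w\|(\bar P_w-\theta^{-1}I)|_{\cV}\|\to0$ as $i\to\infty$. Now use \eqref{e:mono2} with the plus sign, $m=-k_i$ and $\tau=\emptyset$. Lemma \ref{l:dir} and the Cauchy--Schwarz inequality give
\[\bE\langle P_0(Y_\emptyset)v,v\rangle\le\lim_{i\to\infty}\rho^{-k_i}\sum_{w\in W_{-k_i}}\langle\bar P_wA_wv,A_wv\rangle=\theta^{-1}|v|^2.\]
Also $\bE P_0(Y_\emptyset)^{-1}\le\theta_0I\le\theta I$. So the nonnegative operator $\theta P_0+(\theta P_0)^{-1}-2I$, evaluated at $Y_\emptyset$, has expectation zero. As $Y_\emptyset$ has a positive density, $P_0\equiv\theta^{-1}I$. That is, $u(y)=|y|^2/(2\theta)$.

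Finally, by the definition of $s_n$ and \eqref{e:scale}, the increment between two neighbours has variance $1$ under the density proportional to $e^{-u}$. This determines $\theta$. Thus $\Omega$ is a single point, and the theorem follows from Proposition \ref{p:compact} (a).\qed

\section{The orbit near a Gaussian}\label{s6}
Theorem \ref{t:rigid} does not yet exclude a slowly varying factor in $s_n$. In this section we prove the following.

\begin{theorem}\label{t:norm}
The limit of $\rho^{-n/2}s_n$ exists in $(0,\infty)$. Consequently, there is $\sigma>0$ such that $U_n(\lfloor\rho^{n/2}y\rfloor)\to E(y)/(2\sigma^2)$ locally uniformly.
\end{theorem}

We linearize the recursion at a Gaussian, as is usual for hierarchical models \cite{BS}, and control large fields by log-concavity. Fix $\delta\in(0,\frac12)$ so small that every quadratic form between $(1-\delta)E$ and $(1+\delta)E$ has conductances between $c_{xy}/2$ and $2c_{xy}$. For $\eps\in(0,1)$, write $\Lambda=\log(1/\eps)$.

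\begin{definition}
Let $D$ be a quadratic form on $X$. We say that $U_n$ is $(\eps,s,D)$-Gaussian if $s\ge1/\eps$, $(1-\delta)E\le s^2D\le(1+\delta)E$, and
\[|U_n(a)-\tfrac12D(a)|\le\eps\quad\text{whenever }\Osc(a)\le\Lambda s.\]
\end{definition}

Put $\eta=1/(4\log(N\rho))$. Then $N^j,\rho^j\le\eps^{-1/4}$ for $j\le\eta\Lambda$.

\begin{proposition}\label{p:step}
There is $c_1>0$ such that the following holds for all small $\eps$. If $U_n$ is $(\eps,s,D)$-Gaussian and $1\le j\le\eta\Lambda$, then there is a quadratic form $D'$ with $|D'-\cT^jD|\le C\eps\cT^jD$ such that
\[|U_{n+j}(a)-\tfrac12D'(a)|\le C\eps\Lambda^4\rho^{-j}\quad\text{whenever }\Osc(a)\le(2\wedge c_1\rho^{j/2})\Lambda\rho^{j/2}s.\]
\end{proposition}
\begin{proof}
Fix such an $a$. All sums over $b$ are over the integer extensions of $a$ to $V_j$.

\smallskip\noindent\emph{Step 1: the Gaussian sum.} Put $Q(b)=\sum_wD(b_w)$. Let $h$ be the real extension of $a$ minimizing $Q$, so that $Q(h)=\cT^jD(a)\asymp\rho^{-j}s^{-2}|a|^2$. An electrical current has no cycles. So the current through any edge is at most the total current entering at $V_0$, which is at most $C\rho^{-j}s^{-2}|a|$. Hence $|h_w|\le C\rho^{-j}|a|$. If $c_1$ is small, then
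\begin{equation}\label{e:h}
\Osc(h_w)\le\frac{\Lambda s}2,\qquad\sum_w|h_w|^2\asymp s^2\cT^jD(a),\qquad\sum_w|h_w|^4\le C\Lambda^4\rho^{-j}s^4.
\end{equation}

Let $\zeta$ be the real Gaussian field with density proportional to $e^{-Q/2}$ on $\{\zeta|_{V_0}=0\}$. Let $p_w$ be the density of $\zeta_w$ on $X$. Its covariance is comparable to $s^2I$, uniformly in $j$ and $w$. The upper bound follows from $Q(\zeta)\ge D(\zeta_w)$. For the lower bound, (F1) shows that every $y\in X$ equals $\zeta_w$ for some $\zeta$ vanishing on $V_0$ and outside the cell, with $Q(\zeta)\le Cs^{-2}|y|^2$.

Suppose that a positive definite form on $\R^d$ is at most $Cs^{-2}$ times the Euclidean one, and that $d\le CN^j$. By Poisson summation, the corresponding Gaussian sum over any translate of $\Z^d$ equals the integral times $1+O(de^{-cs^2})=1+O(\eps^3)$. Let $\mathbb Q$ be the probability on the integer extensions proportional to $e^{-Q(b)/2}$. Applying this estimate with and without fixing $b_w$ in $X$, we get
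\begin{equation}\label{e:Poisson}
\begin{aligned}
\sum_be^{-Q(b)/2}&=(1+O(\eps^3))\,C_Q\,e^{-\cT^jD(a)/2},\\
\mathbb Q(b_w=y)&=(1+O(\eps^3))\,p_w(y-h_w),
\end{aligned}
\end{equation}
where $C_Q$ does not depend on $a$.

\smallskip\noindent\emph{Step 2: large fields.} We use a local form of Borell's argument \cite{Bo}. Put $\mathsf g(b)=\max_w\Osc(b_w-h_w)$ and $t=\Lambda s/12$. By \eqref{e:Poisson},
\[\mathbb Q(\mathsf g\ge t)\le CN^je^{-c\Lambda^2}\le\eps^3.\]
For an interval $J$, let $\mathsf m(J)=\sum_{\mathsf g(b)\in J}e^{-\sum_wU_n(b_w)}$. If $\mathsf g(b)\le6t$, then $\Osc(b_w)\le\Lambda s$ for all $w$, so $|\sum_wU_n(b_w)-Q(b)/2|\le N^j\eps\le1$. Hence
\[\mathsf m([t,6t])\le C\eps^3\,\mathsf m([0,t]).\]
If $\mathsf g(b)\le t$ and $\mathsf g(b')\in[l,r]$, then both roundings of $(b+b')/2$ have $\mathsf g$ in $[\frac{l-t-1}2,\frac{r+t+1}2]$. By (iii) and Theorem \ref{t:four},
\[\mathsf m([0,t])\,\mathsf m([l,r])\le\mathsf m\big(\big[\tfrac{l-t-1}2,\tfrac{r+t+1}2\big]\big)^2.\]
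Apply this to the intervals $J_i=[2^i(2t+1)-t-1,\ 2^i(5t-1)+t+1]$. They start with $J_0=[t,6t]$ and cover $[t,\infty)$. The ratios $\beta_i=\mathsf m(J_i)/\mathsf m([0,t])$ satisfy $\beta_{i+1}\le\beta_i^2$. Therefore
\[\mathsf m([t,\infty))\le C\eps^3\,\mathsf m([0,t]).\]

\smallskip\noindent\emph{Step 3: expansion.} Let $\chi(y)=U_n(y)-\frac12D(y)$ if $\Osc(y)\le\Lambda s$, and $\chi(y)=0$ otherwise. This function is even, and $\sum_w|\chi(b_w)|\le\eps^{3/4}$ for every $b$. By Step 2,
\[\cZ(a)=(1+O(\eps^3))\sum_be^{-Q(b)/2-\sum_w\chi(b_w)}.\]
Put $\Psi_w(z)=\sum_y\chi(y)p_w(y-z)$ for $z\in X$. Expanding the exponential and using \eqref{e:Poisson}, we get
\[-\log\cZ(a)=-\log C_Q+\tfrac12\cT^jD(a)+\sum_w\Psi_w(h_w)+O(\eps^{3/2}).\]
Each $\Psi_w$ is even and independent of $a$, and $|\nabla^m\Psi_w|\le C\eps s^{-m}$ for $m=2,4$. Since $h$ is linear in $a$,
\[D'(a)=\cT^jD(a)+\sum_w\langle\nabla^2\Psi_w(0)h_w,h_w\rangle\]
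is a quadratic form. By \eqref{e:h}, it satisfies $|D'-\cT^jD|\le C\eps\cT^jD$, and the Taylor remainders sum to $O(\eps\Lambda^4\rho^{-j})$. Subtract the identity for $a=0$, and note that $\eps^{3/2}\le\eps\rho^{-j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:norm}]
Let $\eps$ be small. By Theorem \ref{t:rigid}, for large $n_0$ the function $U_{n_0}$ is $(\eps,s,s^{-2}E)$-Gaussian with $s=\kappa^{-1/2}s_{n_0}$.

Put $\eta'=\frac14\eta\log\rho$. With $j=\lfloor\eta\Lambda\rfloor$, Proposition \ref{p:step} leads from an $(\eps,s,D)$-Gaussian $U_n$ to an $(\eps^{1+\eta'},\rho^{j/2}s,D')$-Gaussian $U_{n+j}$, provided that the condition involving $\delta$ persists. It does persist, because $\rho^j\cT^j$ is monotone and fixes the multiples of $E$, while the successive relative errors $C\eps^{(1+\eta')^i}$ have sum $O(\eps)$.

Iterate, using smaller values of $j$ for the intermediate levels. With $\hat s_n=\rho^{(n-n_0)/2}s$, we obtain for all $n\ge n_0$
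\[\big|U_n(a)-\tfrac12|a|^2/\hat s_n^2\big|\le C\eps^{1/2}\quad\text{whenever }|a|\le2\hat s_n.\]
By \eqref{e:scale}, $\hat s_n/s_n$ is bounded. Comparing with Theorem \ref{t:rigid} at $a=\lfloor\hat s_ny\rfloor$, where $|y|=1$, gives $\kappa\hat s_n^2/s_n^2=1+O(\eps^{1/2})+o(1)$. So the upper and lower limits of $\rho^{-n/2}s_n$ are positive and finite, and their ratio is $1+O(\eps^{1/2})$. Let $\eps\to0$.
\end{proof}

\section{The scaling limit}\label{s7}
\begin{proof}[Proof of Theorem \ref{t:main}]
(b). By Theorem \ref{t:norm},
\[\sum_{w\in W_m}U_{n-m}\big(\lfloor\rho^{n/2}b\rfloor_w\big)\to\frac{\cE_m(b)}{2\sigma^2}\]
locally uniformly in $b$. By \eqref{e:scale} and dominated convergence, the normalizing sums, multiplied by $\rho^{-nd/2}$, converge to the corresponding Gaussian integrals.

(a). Put $M_m=\rho^{-n/2}\max_{w\in W_m}\Osc(\varphi_w)$ for $m\le n$. By \eqref{e:tail}, Theorem \ref{t:norm} and a union bound,
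\[\|M_m\|_{L^p}\le C_p(m+1)\rho^{-m/2},\qquad1\le p<\infty.\]
A vertex of $V_{l+1}$ can be joined to $V_l$, inside the same set $F_wK$ with $w\in W_l$, by a chain of at most $N$ cells of level $l+1$. By this and the maximum principle, the oscillation of $\rho^{-n/2}\varphi$ on each $F_wK$, $w\in W_m$, is at most $C\sum_{l=m}^nM_l$. The case $m=0$ gives the moment bounds. For each $m$, sufficiently close points of $K$ lie in intersecting sets $F_wK$, $w\in W_m$. So the laws are tight in $C(K)$, and (b) identifies the limit.

(c). We have $Z_{n+1}(0)=Z_n(0)^N\cZ_{n,1}(0)$. As in (b), $\rho^{-nd_1/2}\cZ_{n,1}(0)$ has a positive limit. Since $\gamma(N-1)=d_1/2$, we can choose $A>0$ so that $x_n=\log(A^{-1}\rho^{\gamma n}Z_n(0))$ satisfies $x_{n+1}=Nx_n+o(1)$. Hence $x_n=fN^n+o(1)$ for some $f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:width}]
The normalized counting measures on $V_n$ converge weakly to the normalized Hausdorff measure $\mu_K$ on $K$. By Theorem \ref{t:main} (a), the square of the left side, divided by $\rho^n$, converges to $\sigma^2\bE\int(\Gamma-\int\Gamma d\mu_K)^2d\mu_K>0$. Finally, $\rho=L^{d_w-d_f}$.
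\end{proof}

\noindent\textbf{Example.} On the Sierpinski gasket, $N=3$, $L=2$, $\rho=5/3$ and $\#V_1=6$. Every potential has roughness exponent $\log(5/3)/\log4\approx0.368$. The number of integer-valued $1$-Lipschitz functions on $G_n$ that vanish at the three corners is $(A+o(1))(3/5)^{3n/4}e^{3^nf}$.\smallskip

\noindent\textbf{Remark.} Finite ramification enters through \eqref{e:sum} and the finite dimension of $X$, and convexity enters through $\cL(A)$. We make no claim about Sierpinski carpets or non-convex potentials. The dynamical predictions of \cite{LK} are not addressed here.

\appendix
\section{A variational formula for the Hessian}\label{sA}
Formula \eqref{e:var} is the following lemma, applied to $(t,b)\mapsto H(b+tv)$ with $v$ extended by zero. It is a version of a formula of Ball, Barthe and Naor \cite{BBN}.

\begin{lemma}
Let $H(t,b)$ be smooth on $\R\times\R^d$ with polynomially bounded derivatives. Assume that $H(t,b)\ge c|b|-C$ for $|t|\le1$. Put $F(t)=-\log\int e^{-H(t,b)}db$, and let $\bE$ denote expectation for the density proportional to $e^{-H(0,b)}$. Then
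\[F''(0)=\inf_{g\in C_c^\infty(\R^d)}\bE\big[\nabla^2H(\xi,\xi)+\|\nabla^2g\|_{\rm HS}^2\big],\qquad\xi=(1,\nabla g).\]
\end{lemma}
\begin{proof}
Put $S=\partial_tH-\bE\partial_tH$ at $t=0$, so that $F''(0)=\bE\partial_t^2H-\bE S^2$. Let $\mathscr Lg=\Delta g-\nabla_bH\cdot\nabla g$. Integration by parts gives
\[\bE[\nabla S\cdot\nabla g]=-\bE[S\mathscr Lg],\qquad\bE(\mathscr Lg)^2=\bE\big[\nabla_b^2H(\nabla g,\nabla g)+\|\nabla^2g\|^2_{\rm HS}\big].\]
So the expression under the infimum equals $F''(0)+\bE(S-\mathscr Lg)^2$.

It remains to show that the functions $\mathscr Lg$ are dense in the mean-zero subspace of $L^2$. If $f\in L^2$ is orthogonal to all of them, then $f$ is smooth and $\mathscr Lf=0$. Hence $\bE[\chi^2|\nabla f|^2]\le4\bE[f^2|\nabla\chi|^2]$ for every $\chi\in C_c^\infty$. Taking cutoffs that increase to $1$, with gradients tending uniformly to $0$, shows that $f$ is constant.
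\end{proof}

\end{document}
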